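\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
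\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}

\title{A short proof of Manin's conjecture for Ch\^atelet surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove Woo's theorem that every Ch\^atelet surface over $\Q$ satisfies
Manin's conjecture, by counting points one conic at a time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\Delta\in\Q^\times$ such that $-\Delta$ is not a square, and fix a separable
cubic or quartic $f\in\Z[z]$. The equation
\[ x^2+\Delta y^2=f(z) \]
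has a smooth proper model $X_{\Delta,f}$, called a Ch\^atelet surface. Woo \cite{Woo}
established Manin's conjecture for these surfaces. Our aim is to give a much
shorter proof of her theorem.

Put $F(u,v)=v^4f(u/v)$, which is a quartic form even when $f$ is cubic. By
Browning \cite[Lemma 2]{Br}, the integer solutions of
\begin{equation}\label{eq:torsor}
x^2+\Delta y^2=t^2F(u,v),\qquad t>0,\qquad \gcd(x,y,t)=\gcd(u,v)=1
\end{equation}
map two-to-one onto the rational points of the standard model. The number
$\tilde N(X_{\Delta,f},B)$ of points of anticanonical height at most $B$ is half
the number of solutions with $\max(tu^2,tv^2,|x|,|y|)\le B$. The prediction of
Batyrev and Manin \cite{BM} takes the following form.

\begin{conjecture}\label{conj}
Let $\rho_{\Delta,f}-2$ be the number of irreducible factors $g$ of $f$ for which
$\Q[z]/(g)$ contains $\sqrt{-\Delta}$. If $X_{\Delta,f}$ has a rational point, then
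$\tilde N(X_{\Delta,f},B)$ is asymptotic to a positive multiple of
$B(\log B)^{\rho_{\Delta,f}-1}$.
\end{conjecture}

The existence of rational points is governed by the Brauer--Manin obstruction, as
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS} showed. Browning
\cite{Br} obtained the conjectured upper bound when $\Delta>0$. For $\Delta=1$ the
asymptotic formula was found one factorization type at a time, by de la
Bret\`eche, Browning and Peyre \cite{BBP}, de la Bret\`eche and Browning
\cite{BB12}, de la Bret\`eche and Tenenbaum \cite{BT13}, and Destagnol \cite{De}.
Heath-Brown \cite{HB22} explained how Hecke characters give access to other values
of $\Delta$, and Woo treated the general case. She works with the function
$N(X_{\Delta,f},B)$, equal to half the number of solutions of \eqref{eq:torsor} with
\[ \max\bigl(tu^2,tv^2,|x\pm y\sqrt{-\Delta}|\bigr)\le \nu_{\Delta,f}B. \]
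Here $\nu_{\Delta,f}=\max_{[-1,1]^2}|F|^{1/2}$ if $\Delta>0$, and
$\nu_{\Delta,f}=1$ if $\Delta<0$.

\begin{thm}\label{thm:main}
There is a constant $c_{\Delta,f}\ge0$ such that, as $B\to\infty$,
\[ N(X_{\Delta,f},B)=c_{\Delta,f}B(\log B)^{\rho_{\Delta,f}-1}
 +O_{\Delta,f}\bigl(B(\log B)^{\rho_{\Delta,f}-1-1/100}\bigr). \]
The constant is positive unless there is a local or a Brauer--Manin obstruction to
rational points on $X_{\Delta,f}$. Both statements also hold for
$\tilde N(X_{\Delta,f},B)$, with its own constant.
\end{thm}

A surface with a rational point has neither obstruction, so we obtain the following.

\begin{corollary}
Conjecture \ref{conj} is true.
\end{corollary}

\begin{remark}
The main theorem of \cite{Woo} is the statement about $N$, for $\Delta$ a
squarefree integer and with $10^{-10}$ in place of $1/100$. Our constant is
explicit, but we do not compare it with Peyre's.
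\end{remark}

The proof is shorter than that of \cite{Woo} for three reasons.

First, we count the points on each conic $(u,v)=\text{const}$ by an elementary
lattice argument, whose error term can be summed over \emph{all} the conics.
This replaces the decomposition into Eisenstein and cuspidal parts. Class group
characters, genus theory, fundamental units and Gr\"ossencharacters of infinite
order never appear. Summing over the fibres of a conic bundle is a familiar
strategy; see \cite{BB11,FLS,BS}, and \cite{So} for a uniform count on general
conics. Our sorting of the points of a conic by an ideal is a form of the
factorization $\mathfrak t^2\fa$ used in \cite{HB22,Woo}. Woo herself sums over
$\mathfrak t$ first when she treats cusp forms of finite image.

Second, the resulting divisor sum is evaluated for all factorization types of $F$
together. Here the plan is that of de la Bret\`eche and Tenenbaum \cite{BT13},
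which builds on Hooley \cite{Ho}, Daniel \cite{Da} and Heath-Brown \cite{HB03}.
However, we do not quote the sieve bound for binary forms \cite{BT12b} or the mean
square of the twisted Hooley function \cite{BT12a}, on which both \cite{BT13} and
\cite{Woo} depend. Weaker statements suffice, and each is proved below in about a page.

Third, the constant arises as the integral of a non-negative function, so there is
no cancellation to rule out.

We quote only the classical results in \S\ref{sec:classical}, standard facts on
quadratic fields (Hilbert's Theorem 90, Hilbert reciprocity and Hasse's norm
theorem), and basic properties of the Brauer group.

\section{Outline}

Let $\chi$ be the character of $\Q(\sqrt{-\Delta})$ and write $\bx=(u,v)$. In
\S\ref{sec:reductions} we show that the conic above $\bx$ carries about
$\frac3{\pi^2}\sigma(\bx)B/\|\bx\|^2$ points of height at most $B$, where
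$\sigma(\bx)$ is a product of local densities. The points correspond to vectors in
ideals of $\Q(\sqrt{-\Delta})$. The estimate is uniform because an ideal has no
unusually short vector. The theorem then reduces to an asymptotic formula for the
sum of $\sigma(\bx)$ over $\|\bx\|\le X$.

Up to mild factors, $\sigma(\bx)$ is the product of $(1\star\chi)(|F_i(\bx)|)$ over
the irreducible factors $F_i$ of $F$. The hyperbola method restricts the $i$th
divisor sum to $d_i\ll X^{\deg F_i/2}$, so the total modulus is $O(X^2)$. We shorten
each range by a factor $(\log X)^{1/25}$. The shortened sum is evaluated by counting
lattice points (\S\ref{sec:level} and \S\ref{sec:asymptotics}).

The omitted divisors are dealt with in \S\ref{sec:large}, using the sieve bound of
\S\ref{sec:upper}. If $F_i(\bx)$ has at most $\frac43\log\log X$ prime factors, then
an omitted divisor or its complement has at most $\frac23\log\log X$, and such
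divisors are rare. If it has more, then $\bx$ itself is rare, and the oscillation
of $\chi$ keeps the contribution of these $\bx$ small. Finally,
\S\ref{sec:constant} shows that the constant is positive when there is no obstruction.

\section{Background and notation}

\subsection{Notation}
Implied constants may depend on $\Delta$, $f$ and an arbitrarily small $\eps>0$,
whose value may change from one occurrence to the next.
\begin{itemize}
\item $K=\Q(\sqrt{-\Delta})$ has ring of integers $\cO_K$, character $\chi$, norm
$\Nm$ and conjugation $\gamma\mapsto\bar\gamma$. For $p\le\infty$ we put
$K_p=K\otimes\Q_p$, and $(\cdot,\cdot)_p$ is the Hilbert symbol. The additive Haar
measure on $K_p$ gives $\cO_K\otimes\Z_p$ volume $1$ if $p<\infty$, and gives
$\cO_K$ covolume $1$ if $p=\infty$.
\item $F=F_1\cdots F_r$, where $F_i\in\Z[u,v]$ is irreducible over $\Q$ of degree
$e_i$. The field of definition of a zero of $F_i$ in $\bP^1$ is $K_i$. We put
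$s_i=1$ if $\sqrt{-\Delta}\in K_i$ and $s_i=0$ otherwise. Thus
$s:=\sum s_i=\rho_{\Delta,f}-2$.
\item $q$ is a fixed positive multiple of $24\disc(K)\disc(F)$ such that
$q\cO_K\subset\Z+\Z\sqrt{-\Delta}\subset q^{-1}\cO_K$. A positive integer is
\emph{good} if it is coprime to $q$.
\item $X$ is large, $\ell=\log X$ and $Z=\exp((\log\ell)^2)$. So $Z$ exceeds any
fixed power of $\ell$, while $\log Z\ll\ell^\eps$.
\item $\cP(X)$ is the set of primitive $\bx\in\Z^2$ with sup-norm $\|\bx\|\le X$ and
$F(\bx)\ne0$. For such $\bx$, let $n_i=n_i(\bx)$ be the largest good divisor of
$F_i(\bx)$, and define $n_0$ by $|F(\bx)|=n_0n_1\cdots n_r$. These integers are
pairwise coprime.
\item $\varrho(d)$ is the number of zeros of $F$ in $\bP^1(\Z/d\Z)$. For good $d$,
$\varrho_i(d)$ is the number of zeros of $F_i$ there; for other $d$ it is $0$.
By Hensel's lemma, $\varrho(d)\ll4^{\omega(d)}$ and $\varrho_i(p^k)=\varrho_i(p)$.
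Also $\sum_i\varrho_i(p)\le4$.
\item For $\bd=(d_1,\dots,d_r)$ with pairwise coprime entries we put
\[ \varpi(\bd)=\prod_{i}\frac{\varrho_i(d_i)}{d_i}\prod_{p\mid d_i}\frac p{p+1}, \]
and for other $\bd$ we put $\varpi(\bd)=0$.
\end{itemize}

\subsection{Hooley's $\Delta$-function}
We use a smoothed version. Fix a smooth even function $w\ge0$ with integral $1$,
supported in $[-1,1]$ and positive on $[-\frac12,\frac12]$. For $\psi\in\{1,\chi\}$ put
\[ g_\psi(n;t)=\sum_{d\mid n}\psi(d)w(t-\log d),\qquad
 M_\psi(n)=\max_t|g_\psi(n;t)|. \]
Then $M_\chi\le M_1\ll\tau$, and $M_\psi(ab)\le\tau(b)M_\psi(a)$ for coprime $a,b$.
Any interval $(D/2,D]$ contains $O(M_1(n))$ divisors of $n$.

\subsection{Classical results}\label{sec:classical}
For good $p$, the field $K_i$ has $\varrho_i(p)$ ideals of norm $p$. The prime ideal
theorem gives
\begin{equation}\label{eq:mertens}
\sum_{p\le Y}\frac{\varrho_i(p)\log p}{p}=\log Y+O(1).
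\end{equation}
By partial summation, $\sum_{p\le Y}\varrho_i(p)/p=\log\log Y+O(1)$, and
$\sum_p\varrho_i(p)p^{-1-\delta}=\log(1/\delta)+O(1)$ for $0<\delta\le1$.

Let $L_i(z)=\sum_ma_i(m)m^{-z}$ be the sum of $\chi(\Nm\fb)(\Nm\fb)^{-z}$ over the
integral ideals $\fb$ of $K_i$ coprime to $q$. The ray class character
$\chi\circ\Nm$ is principal exactly when $s_i=1$. Let $\kappa_i$ be the residue of
$L_i$ at $1$ if $s_i=1$, and the value $L_i(1)$ if $s_i=0$. Then $\kappa_i>0$, and
the count of ideals in ray classes gives
\begin{equation}\label{eq:weber}
\sum_{m\le Y}a_i(m)=s_i\kappa_iY+O(Y^{3/4});
\end{equation}
see \cite[Chapters VI and VIII]{La}. Hence, for $0<\delta\le1$ and real $\theta$,
\begin{equation}\label{eq:L}
\exp\Bigl(\sum_p\frac{\varrho_i(p)\chi(p)\cos(\theta\log p)}{p^{1+\delta}}\Bigr)
\ll|L_i(1+\delta+\mathrm i\theta)|\ll\delta^{-s_i}(1+|\theta|).
\end{equation}

If $g$ is multiplicative and $0\le g(p^k)\le4$, then by \cite[Chapter 0]{HT}
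\begin{equation}\label{eq:mean}
\sum_{d\le Y}g(d)\ll\frac Y{\log Y}\exp\Bigl(\sum_{p\le Y}\frac{g(p)}p\Bigr).
\end{equation}

We use Selberg's sieve \cite[Chapters 3 and 4]{HR} in the following form. Take a
finite sequence of integers and a set $\mathcal Q$ of primes in $[5,z]$. For
squarefree $k$ composed of these primes, suppose that $g(k)Y+R_k$ terms are divisible
by $k$, where $Y\ge0$ and $g$ is multiplicative with $0\le g(p)\le4/(p+1)$. Then the
number of terms with no prime factor in $\mathcal Q$ is
\begin{equation}\label{eq:selberg}
\ll Y\prod_{p\in\mathcal Q}(1-g(p))+\sum_{k\le z^2}3^{\omega(k)}|R_k|.
\end{equation}

Call a bounded subset of the plane \emph{simple} if it is defined by $O(1)$
polynomial inequalities of degree $O(1)$, with arbitrary real coefficients.
Davenport's lemma \cite{Dav} says that a simple set $\cR$ contains
$\vol\cR+O(1+\operatorname{diam}\cR)$ points of $\Z^2$.

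\subsection{Lattice points}

\begin{lemma}\label{lem:lattice}
Let $\Lambda$ be a plane lattice whose non-zero vectors have length at least $m$, and
let $\cC\subset\Lambda$ be a coset of a sublattice of covolume $\det\cC$. If $\cR$ is
simple and lies within distance $R$ of the origin, then
\[ \#\bigl((\cC\cap\cR)\setminus\{0\}\bigr)
 =\frac{\vol\cR}{\det\cC}+O\bigl((R/m)^{4/3}\bigr). \]
\end{lemma}

\begin{proof}
If $R<m$, the left side is zero and the main term is $O((R/m)^2)$. If $R\ge m$,
Davenport's lemma in the coordinates of a reduced basis of the sublattice gives the
error $O(R/m)$.
\end{proof}

The primitive vectors reducing to a point $\bz$ of $\bP^1(\Z/d\Z)$ are those in the
lattice $\Z\bz+d\Z^2$, which has index $d$. The points of this lattice in $[-X,X]^2$
are either collinear or $O(X^2/d)$ in number. Hence
\begin{equation}\label{eq:crude}
\#\{\bx\in\cP(X):d\mid F(\bx)\}\ll\varrho(d)(1+X^2/d).
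\end{equation}
Call $\bx\in\cP(X)$ \emph{regular} if $|F(\bx)|\ge X^4/Z$ and $n_0\le Z$. For regular
$\bx$ and $1\le i\le r$,
\begin{equation}\label{eq:regular}
X^{e_i}Z^{-2}\ll n_i\ll X^{e_i}.
\end{equation}

\begin{lemma}\label{lem:crude}
All but $O(X^2Z^{-1/4})$ elements of $\cP(X)$ are regular. For each fixed $A\ge1$,
\[ \sum_{\bx\in\cP(X)}\tau(|F(\bx)|)^A\ll_A X^2\ell^{O_A(1)}. \]
\end{lemma}

\begin{proof}
If $|F(\bx)|<X^4/Z$, then one of the complex linear factors of $F$ is $O(XZ^{-1/4})$
at $\bx$. This happens for $O(X^2Z^{-1/4})$ vectors. If $n_0>Z$, then $n_0$ has a
divisor in $(Z,qZ]$. There are $(\log Z)^{O(1)}$ possibilities for this divisor, and
each accounts for $O(X^2/Z)$ vectors by \eqref{eq:crude}.

The second claim is a bound of van der Corput's type. By grouping the prime factors
up to $X$, we write $|F(\bx)|$ as a product of $O(1)$ primes and $O(1)$ integers not
exceeding $X^2$. Thus $\tau(|F(\bx)|)^A\ll_A\sum\tau(d)^{O(A)}$, summed over
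$d\mid F(\bx)$ with $d\le X^2$. Now apply \eqref{eq:crude}.
\end{proof}

We call a quantity \emph{negligible} if it is $O_A(X^2\ell^{-A})$ for every $A$.
Consider a sum over $\cP(X)$ whose terms are $\ll(\ell\,\tau(|F(\bx)|))^{O(1)}$. By
Cauchy--Schwarz and Lemma \ref{lem:crude}, omitting a negligible number of terms
changes it by a negligible amount. In particular we may omit the irregular $\bx$.

\section{Initial reductions}\label{sec:reductions}

For $\xi=x+y\sqrt{-\Delta}\in K_\infty$, let $|\xi|_*$ denote
$\max|x\pm y\sqrt{-\Delta}|$ when we treat $N$, and $\max(|x|,|y|)$ when we treat
$\tilde N$. For $p<\infty$ and $(\xi,t)\in K_p\times\Q_p$, put
$\|(\xi,t)\|_p=\max(|x|_p,|y|_p,|t|_p)$.

\subsection{Local densities}
Let $p\le\infty$ and $a\in\Q_p^\times$. If $a$ is not a norm from $K_p$, put
$\sigma_p(a)=0$. If $a=\Nm\xi_0$, put
\begin{align*}
\sigma_p(a)&=\frac1{1-p^{-2}}\int_{K_p^\times/p^\Z}
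 \frac{d\gamma}{\|(\xi_0\gamma^2,\Nm\gamma)\|_p}\qquad(p<\infty),\\
\sigma_\infty(a)&=\vol\cR(\xi_0),\qquad
 \cR(\xi_0)=\{\gamma\in K_\infty:|\xi_0\gamma^2|_*\le1,\ |\Nm\gamma|\le1\}.
\end{align*}
The measure being integrated is invariant under $\gamma\mapsto p\gamma$, so any
fundamental domain may be used. By Hilbert's Theorem 90, every other choice of $\xi_0$
has the form $\xi_0\beta/\bar\beta$. The substitution $\gamma\mapsto\beta\gamma$ shows
that it gives the same value. Note that $\sigma_p(a)>0$ exactly when $(-\Delta,a)_p=1$.

Let $h$ be the multiplicative function, supported on squarefree integers, with
$h(p)=-(1+\chi(p))/(p+1)$. Put
\[ \lambda=h\star\chi,\qquad \eta=1\star\lambda,\qquad
 \eta^+(n)=(1\star\chi)(n)\prod_{p\mid n}(1+2p^{-2/3}). \]
For $k\ge1$ we have $\lambda(p^k)=\frac{p-1}{p+1}$ if $p$ splits in $K$, and
$\lambda(p^k)=(-1)^k$ if $p$ is inert. So $|\lambda|\le1$ and $0\le\eta\le\eta^+$ on
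good integers.

\begin{lemma}\label{lem:local}
\textup{(a)} Let $p<\infty$ and $k=\ord_pa\ge0$. Then $\sigma_p(a)\ll1+k$, and
$\sigma_p(a)$ is unchanged when $a$ is multiplied by the square of a unit. If $p$ is
good, then $\sigma_p(a)=\eta(p^k)$.

\textup{(b)} If $\Nm\xi_0=a$, then $\cR(\xi_0)$ is a disjoint union of
$O(\log(2+1/|a|))$ simple sets. Each of them is brought within distance $O(1)$ of the
origin on multiplying by a suitable element of $K_\infty$ of norm $1$. In particular
$\sigma_\infty(a)\ll\log(2+1/|a|)$. Moreover $\sigma_\infty$ is monotone on each of the
half-lines $a>0$ and $a<0$.
\end{lemma}

\begin{proof}
(a) Suppose that $a=\Nm\xi_0$, and put $\xi=\xi_0\gamma/\bar\gamma$. We are integrating
$\|(\xi,1)\|_p^{-1}\le1$ against the multiplicative Haar measure
$d\gamma/|\Nm\gamma|_p$. Multiplying $\xi_0$ by an element of $\Z_p^\times$ changes
nothing.

If $p$ does not split, then $K_p^\times/p^\Z$ has measure $O(1)$. If $p$ is good and
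inert, this measure is $1-p^{-2}$ and $\xi$ is integral, so $\sigma_p(a)=1$. In this
case $a$ is a norm exactly when $k$ is even, which agrees with $\eta(p^k)$.

If $p$ splits, then $K_p=\Q_p^2$ and every $a$ is a norm. For each $c\in\Z$, the
components of $\xi$ have valuations $(c,k-c)$ on a set of measure $(1-1/p)^2$. There
$\|(\xi,1)\|_p\asymp p^{\max(0,-c,c-k)}$, with equality for good $p$. It remains to
note that
\[ \frac{(1-1/p)^2}{1-p^{-2}}\Bigl(k+1+\frac2{p-1}\Bigr)=1+k\,\frac{p-1}{p+1}=\eta(p^k). \]

(b) If $K$ is imaginary, one piece suffices. If $K$ is real, write
$\gamma=(\gamma',\gamma'')$ using the two embeddings. On $\cR(\xi_0)$ we have
$|\gamma'\gamma''|\le1$, $|\gamma'|\le A'$ and $|\gamma''|\le A''$, for some $A',A''$
with $A'A''\ll|a|^{-1/2}$. Cut along the lines $|\gamma'|=2^k/A''$ for $k\ge0$. On the
$k$th piece $|\gamma'|\le2^k/A''$ and $|\gamma''|\le2^{1-k}A''$, and we multiply by
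$(2^{-k}A'',2^k/A'')$. Monotonicity holds because $\cR(c\xi_0)\subset\cR(\xi_0)$ for
$c\ge1$.
\end{proof}

\subsection{Counting on one conic}

\begin{prop}\label{prop:conic}
Let $n$ be a non-zero integer and let $m,B>0$. The number of primitive
$(x,y,t)\in\Z^3$ with $t>0$, $x^2+\Delta y^2=nt^2$ and
$\max(mt,|x+y\sqrt{-\Delta}|_*)\le B$ is
\[ \frac3{\pi^2}\,\frac Bm\,\sigma_\infty\Bigl(\frac n{m^2}\Bigr)\prod_{p<\infty}\sigma_p(n)
 +O\Bigl(\Bigl(\frac Bm\Bigr)^{2/3}\eta^+(|n|)\log\Bigl(2+\frac{m^2}{|n|}\Bigr)\Bigr). \]
\end{prop}

\begin{proof}
Primitive solutions with $t>0$ correspond to the elements
$\xi=(x+y\sqrt{-\Delta})/t\in K$ of norm $n$. If there are none, then some local
density vanishes by Hasse's norm theorem, and we are done. So fix $\xi_0\in K$ of
norm $n$.

\emph{Step 1: parametrization.}
Define the \emph{type} of $\xi$ to be the ideal whose exponent at each prime $\fp$ is
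the point of $[0,\ord_\fp n]$ nearest to $\ord_\fp\xi$. Since
$\ord_\fp\xi+\ord_{\bar\fp}\xi=\ord_\fp n$, the type is one of the $(1\star\chi)(|n|)$
integral ideals of norm $|n|$. Its $p$-part is defined in the same way for any
$\xi\in K_p$ of norm $n$.

Fix an integral ideal $\fa$ of norm $|n|$. As $\xi_0^{-1}\fa$ has norm $1$, it equals
$\fc/\bar\fc$ for some fractional ideal $\fc$. By Hilbert's Theorem 90, each $\xi$
equals $\xi_0\gamma/\bar\gamma$ for exactly two primitive vectors $\pm\gamma$ of the
lattice $\fc$. The integral ideal $\fg=\gamma\fc^{-1}$ is divisible by no rational
prime, and $(\xi)=\fa\fg/\bar\fg$. If $\fp$ is split and divides $\fg$, then
$\ord_{\bar\fp}\xi<\ord_{\bar\fp}\fa$. In that case the type agrees with $\fa$ at
$\fp$ and $\bar\fp$ if and only if $\bar\fp\nmid\fa$. Consequently $\xi$ has type $\fa$
if and only if no split prime divides both $\fg$ and $\bar\fa$.

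Let $U_p$ be the set of $\gamma\in\fc_p=\fc\otimes\Z_p$ that lie neither in $p\fc_p$
nor in $\fp\fc_p$ for any split $\fp$ dividing both $p$ and $\bar\fa$. We have shown
that the $\xi$ of type $\fa$ correspond to the pairs $\pm\gamma\in\fc$ lying in every
$U_p$. The same argument shows that $U_p$ represents the part of $K_p^\times/p^\Z$ on
which $\xi_0\gamma/\bar\gamma$ has type $\fa$ at $p$.

\emph{Step 2: the height.}
For such $\gamma$, the vector
\[ P(\gamma)=(\xi_0\gamma^2,\Nm\gamma)/\Nm\fc \]
is a rational multiple of $(\xi,1)$. Therefore
$(x+y\sqrt{-\Delta},t)=\pm\vartheta P(\gamma)$, where
$\vartheta=\prod_{p<\infty}\|P(\gamma)\|_p$. The two entries of $P(\gamma)$ generate
$\fa\fg^2$ and $\fg\bar\fg$. The integer $\Nm\fg$ has no inert prime factor and no
repeated ramified one. If a split $\fp$ divides $\fg$, then $\bar\fp\nmid\fa\fg^2$.
So the largest integer dividing $P(\gamma)$ in $\cO_K\oplus\Z$ divides $q$.

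Now $P(\fc)\subset\cO_K\oplus\Z$, so in the coordinates $(x,y,t)$ the map $qP$ is a
triple of integral quadratic forms on $\fc$. By the above, the greatest common divisor
of their values at $\gamma$ divides $q^3$. This reasoning is local. Thus on $U_p$ we
have $\|P(\gamma)\|_p=1$ for good $p$. For $p\mid q$, the value $\|P(\gamma)\|_p$ is
$\asymp1$ and depends only on $\gamma$ modulo $q^3\fc_p$. The height condition reads
\begin{equation}\label{eq:region}
\gamma\in\Bigl(\frac{B\,\Nm\fc}{m\vartheta}\Bigr)^{1/2}\cR(\xi_0/m).
\end{equation}

\emph{Step 3: the count.}
Fix the class of $\gamma$ modulo $q^3\fc$. This fixes $\vartheta$ and decides the
conditions at $p\mid q$. For good $p$, the indicator function of $U_p$ is a combination,
with coefficients $\pm1$, of those of lattices $\fm\fc_p$ with $\fm\mid p$. An ideal
$\fm$ of norm $p$ occurs only if $p\mid n$. Multiplying out, we must count the non-zero
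points of \eqref{eq:region} in a coset of $q^3\fm\fc$ contained in $\fm\fc$, for various
$\fm$ coprime to $q$.

Every non-zero $\gamma\in\fm\fc$ satisfies $|\Nm\gamma|\ge\Nm(\fm\fc)$. It therefore has
length $\gg\Nm(\fm\fc)^{1/2}$, even after multiplication by an element of $K_\infty$ of
norm $1$. Applying Lemma \ref{lem:lattice} to each piece from Lemma \ref{lem:local}(b),
we obtain the error
\[ O\bigl((B/m)^{2/3}(\Nm\fm)^{-2/3}\log(2+m^2/|n|)\bigr). \]
The sum of $(\Nm\fm)^{-2/3}$ over the $\fm$ that occur is
$\ll\prod_{p\mid n}(1+2p^{-2/3})$. Summing over the $O(1)$ classes and over $\fa$ gives
the stated error term.

The lattice $\fc$ has covolume $\Nm\fc$, and $\fc_p$ has volume $|\Nm\fc|_p$. Allowing
for the sign of $\gamma$, the main terms for $\fa$ add up to
\[ \frac B{2m}\sigma_\infty\Bigl(\frac n{m^2}\Bigr)
 \prod_p\int_{U_p}\frac{d\gamma}{|\Nm\fc|_p\|P(\gamma)\|_p}
 =\frac B{2m}\sigma_\infty\Bigl(\frac n{m^2}\Bigr)
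 \prod_p\int_{U_p}\frac{d\gamma}{\|(\xi_0\gamma^2,\Nm\gamma)\|_p}. \]
By the last sentence of Step 1, summing the product over $\fa$ gives
$\prod_p(1-p^{-2})\sigma_p(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $\bx\in\cP(X)$ put
\[ \sigma(\bx)=\sigma_\infty\bigl(F(\bx)/\|\bx\|^4\bigr)\prod_{p<\infty}\sigma_p(F(\bx)). \]
The next three propositions are proved in \S\ref{sec:upper}, \S\ref{sec:asymptotics}
and \S\ref{sec:constant} respectively.

\begin{prop}[The error term]\label{prop:error}
We have
\[ \sum_{\bx\in\cP(X)}\eta^+(|F(\bx)|)\log\bigl(2+\|\bx\|^4/|F(\bx)|\bigr)\ll X^2\ell^{s+\eps}. \]
\end{prop}

\begin{prop}[The main term]\label{prop:main}
There is a constant $C\ge0$ such that
\[ \sum_{\bx\in\cP(X)}\sigma(\bx)=CX^2\ell^s+O(X^2\ell^{s-1/100}). \]
\end{prop}

\begin{prop}[The constant]\label{prop:constant}
If $X_{\Delta,f}$ has an adelic point orthogonal to its Brauer group, then $C>0$.
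\end{prop}

Assume these for now. Replacing $B$ by $\nu_{\Delta,f}B$ merely multiplies the leading
constant by $\nu_{\Delta,f}$, so we may take the height bound to be $B$. Only $O(1)$
solutions of \eqref{eq:torsor} have $F(u,v)=0$. The others have
$\bx=(u,v)\in\cP(\sqrt B)$, and we apply Proposition \ref{prop:conic} with $n=F(\bx)$ and
$m=\|\bx\|^2$. By Proposition \ref{prop:error}, the errors from $X/2<\|\bx\|\le X$ total
$O(B^{2/3}X^{2/3}(\log B)^{s+\eps})$. Summing over dyadic $X\le\sqrt B$, we find that the
counting function is
\[ \frac{3B}{2\pi^2}\sum_{\bx\in\cP(\sqrt B)}\frac{\sigma(\bx)}{\|\bx\|^2}
 +O\bigl(B(\log B)^{s+\eps}\bigr). \]
By Proposition \ref{prop:main} and partial summation, this equals
\[ \frac{3C}{2^{s+1}(s+1)\pi^2}\,B(\log B)^{s+1}+O\bigl(B(\log B)^{s+1-1/100}\bigr). \]
Since $s+1=\rho_{\Delta,f}-1$, Proposition \ref{prop:constant} completes the proof. \qed

\section{Level of distribution}\label{sec:level}

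A \emph{cell} is a coset $\cC\subset\Z^2$ of a lattice whose index $\det\cC$ divides a
power of $q$, such that no element of $\cC$ is divisible by a prime factor of $q$. Put
$c_q=\prod_{p\nmid q}(1-p^{-2})$. Given a cell $\cC$ and a simple set
$\cR\subset[-X,X]^2$, define $R(\bd)$ by
\[ \#\{\bx\in\cP(X)\cap\cC\cap\cR:\ d_i\mid n_i\text{ for }1\le i\le r\}
 =c_q\frac{\vol\cR}{\det\cC}\,\varpi(\bd)+R(\bd). \]
As in Daniel \cite{Da}, we bound $R(\bd)$ on average by summing over shortest vectors.
The bound involves
\[ \cH=\sup_{1\le Y\le X}\ Y^{-2}\sum_{\by\in\cP(Y)}\prod_{i=1}^rM_1(n_i(\by)). \]
Trivially $\cH\ll X^\eps$. This is enough for \S\ref{sec:upper}, and it will afterwards
be improved in Corollary \ref{cor:H}.

\begin{prop}\label{prop:level}
Let $D_1,\dots,D_r\ge1$ have product $D\le X^2$, and suppose that $D_i\le X^{3/5}$
whenever $e_i=1$. Then, uniformly in $\cC$ and $\cR$,
\[ \sum_{d_1\le D_1,\dots,d_r\le D_r}|R(\bd)|\ll\cH X^{4/3}D^{1/3}+X^{39/20}. \]
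\end{prop}

\begin{proof}
We may remove the zeros of $F$ from $\cR$. We may also assume that the $d_i$ are good
and pairwise coprime, since otherwise $R(\bd)=0$. Put $d=d_1\cdots d_r$. A primitive
$\bx$ satisfies the divisibility conditions if and only if it lies in one of
$\prod\varrho_i(d_i)$ lattices $\Lambda=\Z\bz+d\Z^2$, and then it lies in only one.

Detect primitivity by summing $\mu(b)$ over good $b$ dividing $\bx$. For squarefree $b$,
the lattice $\Lambda\cap b\Z^2$ has index $b^2d/\gcd(b,d)$, and
\[ \sum_{b\text{ good}}\mu(b)\frac{\gcd(b,d)}{b^2d}=\frac{c_q}d\prod_{p\mid d}\frac p{p+1}. \]
Lemma \ref{lem:lattice}, applied to $\cC\cap\Lambda\cap b\Z^2$, therefore gives
\[ R(\bd)\ll X^{4/3}\sum_\Lambda\sum_b\|\mathbf v(\Lambda,b)\|^{-4/3}, \]
where $\mathbf v(\Lambda,b)$ is a shortest non-zero vector of $\Lambda\cap b\Z^2$.

Restrict to a dyadic box $D_i'/2<d_i\le D_i'$, where $D_i'=2^{-k_i}D_i\ge1$, and put
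$D'=\prod D_i'$. Write $\mathbf v(\Lambda,b)=bc\by$ with $c\ge1$ and $\by$ primitive.
Since $b\Lambda\subset\Lambda\cap b\Z^2$, Minkowski's theorem gives
$\|\by\|\le\sqrt{D'}$. We now fix $b,c,\by$ and count the possible pairs $(\bd,\Lambda)$.

For given $\bd$, the lattice $\Lambda$ is determined by $\by$ at each prime not dividing
$bc$, so it has at most $4^{\omega(bc)}$ possibilities. Also $d_i\mid(bc)^4F_i(\by)$ for
each $i$. If $F(\by)\ne0$, there are therefore $\ll(bc)^\eps\prod M_1(n_i(\by))$ pairs.
There are $O(1)$ vectors $\by$ with $F(\by)=0$. Each is a zero of a single $F_i$, which
is linear, and so it allows $\ll(bc)^\eps X^{3/5}$ pairs. As $\sum_{b,c}(bc)^{\eps-4/3}$
converges, the box contributes
\[ \ll X^{4/3}\Bigl(\sum_{\by\in\cP(\sqrt{D'})}\frac{\prod M_1(n_i(\by))}{\|\by\|^{4/3}}
 +X^{3/5}\Bigr)\ll\cH X^{4/3}D'^{1/3}+X^{29/15}. \]
There are $O(\ell^4)$ boxes, and the sum of $D'^{1/3}$ over them is $O(D^{1/3})$.
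\end{proof}

\section{Upper bounds}\label{sec:upper}

Call an arithmetic function $G\ge0$ \emph{tame} if there is an $A$ such that
$G(ab)\le\tau(b)^AG(a)$ for all coprime $a,b$. Examples are $M_\psi$ and $\eta^+$. Sums,
products and Dirichlet convolutions of tame functions are tame. Put
\[ \av{G}_i=\frac1\ell\sum_{m\le X}\frac{\mu^2(m)\varrho_i(m)G(m)}m. \]
For tame $G$, dropping the factor $\mu^2(m)$ enlarges this by at most a constant factor.
Indeed, we can split off the squarefull part $b$ of $m$, and the sum of
$\varrho_i(b)\tau(b)^A/b$ over squarefull $b$ converges.

The next lemma is a weak form of the bounds in \cite{NT,BT12b}, and is proved by the same
method of Erd\H os and Shiu. Because we allow a loss of $\ell^\eps$, a single cut between
small and large primes is enough.

\begin{lemma}\label{lem:sieve}
Fix tame functions $G_1,\dots,G_r$.

\textup{(a)} We have
\[ \sum_{\bx\in\cP(X)}\prod_{j=1}^rG_j(n_j)\ll X^2\ell^\eps\prod_{j=1}^r\av{G_j}_j. \]

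\textup{(b)} Fix $i$, and let $\cD$ be a set of good integers of size
$O(X^{e_i/2}\ell^{1/25})$. Then, up to a negligible error,
\[ \sum_{d\in\cD}\ \sum_{\substack{\bx\in\cP(X)\\ d\mid n_i}}\ \prod_{j\ne i}G_j(n_j)
 \ll X^2\ell^{1/25+\eps}\sum_{d\in\cD}\frac{\varrho_i(d)}d\prod_{j\ne i}\av{G_j}_j. \]
\end{lemma}

\begin{proof}
When $r=1$, part (b) follows from \eqref{eq:crude}. So in (b) we may assume that
$e_i\le3$. We prove both parts together. Let $J$ be the set of indices in the product,
and in (a) take $d=1$. It suffices to treat the $\bx$ in one residue class modulo $q$,
which is a cell.

Put $z=X^{1/(\eps\log\ell)}$. Let $m_j$ be the part of $n_j$ composed of primes up to $z$,
and put $m=\prod_{j\in J}m_j$. The quotient $n_j/m_j$ has $O(\eps\log\ell)$ prime factors,
counted with multiplicity. Hence $G_j(n_j)\le\ell^{O(\eps)}G_j(m_j)$.

If $m>X^{1/50}$, then $F(\bx)$ has a divisor $k\in(X^{1/50},X]$ composed of primes up to
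$z$. By \eqref{eq:crude}, for any fixed $A$ the number of such $\bx$ is
\[ \ll X^2\sum_{p\mid k\Rightarrow p\le z}\frac{4^{\omega(k)}}k
 \Bigl(\frac k{X^{1/50}}\Bigr)^{A/\log z}\ll_AX^2\ell^{4-A\eps/50}, \]
since $\sum_{p\le z}(p^{A/\log z}-1)/p\ll_A1$. This is negligible, so we may assume that
$m\le X^{1/50}$.

Fix $d$ and the $m_j$, which must be good and pairwise coprime. Take the $\bx$ with
$d\mid n_i$ and with $m_j\mid n_j$ for $j\in J$. We sift the integers $\prod_{j\in J}n_j$
by the good primes $p\le z$ not dividing $dm$. A squarefree product $k$ of such primes
divides $\prod_{j\in J}n_j$ if and only if $k=\prod k_j$ with $k_j\mid n_j$, and this
factorization is unique. So \eqref{eq:selberg} applies with
$g(p)=\sum_{j\in J}\varrho_j(p)/(p+1)$, and $R_k$ is a sum of remainders $R(\cdot)$ with
entries $d$ and $m_jk_j$. By \eqref{eq:mertens}, the first term of \eqref{eq:selberg} is
\[ \ll X^2\,\frac{\varrho_i(d)}d\prod_{j\in J}\frac{\varrho_j(m_j)}{m_j\log z}
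 \prod_{p\mid dm}e^{4/p}
 \ll X^2\ell^\eps\,\frac{\varrho_i(d)}d\prod_{j\in J}\frac{\varrho_j(m_j)}{m_j\ell}. \]
Multiplying by $\prod G_j(m_j)$ and summing gives the required bound.

In the sum of the second terms, each $|R(\cdot)|$ occurs with total weight $O(X^\eps)$.
The entries satisfy $d\le X^{e_i/2+1/50}$ and $m_jk_j\le X^{1/25}$. So Proposition
\ref{prop:level} applies with $D\le X^{7/4}$ and $\cH\ll X^\eps$, and it bounds the total
by $O(X^{39/20+\eps})$. In (a), negligible errors are absorbed because
$\av{G_j}_j\ge G_j(1)/\ell$, and $G_j=0$ if $G_j(1)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:error}]
By \eqref{eq:mertens} and \eqref{eq:L} with $\delta=1/\ell$ and $\theta=0$,
\begin{equation}\label{eq:eta}
\av{\eta^+}_i\ll\frac1\ell\exp\Bigl(\sum_p\frac{\varrho_i(p)(1+\chi(p))}{p^{1+1/\ell}}\Bigr)
\ll\ell^{s_i}.
\end{equation}
We may restrict to regular $\bx$. The summand is then $\ll\ell^\eps\prod_{i=1}^r\eta^+(n_i)$,
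and we apply Lemma \ref{lem:sieve}(a).
\end{proof}

\section{Large moduli and Hooley's $\Delta$-function}\label{sec:large}

\subsection{Mean values}
Sharper bounds than the following are known \cite{HT,BT12a}. The proof is a simplified
form of the differential inequality method of \cite[Chapter 7]{HT}. We use a single fixed
moment, and we arrange for the inequality to be linear.

\begin{prop}\label{prop:hooley}
For every $i$ we have $\av{M_1}_i\ll\ell^\eps$. If $s_i=0$ and $y\ge1$ is fixed, then
\[ \av{y^\omega M_\chi}_i\ll\ell^{(y^2-1)/2+\eps}. \]
\end{prop}

\begin{proof}
Take $\psi=1$ and $y=1$ for the first claim, and $\psi=\chi$ for the second. Put
$\alpha=(1+y^2)/2$, so that $\alpha\ge y$. Define
\[ \phi_n(t)=\max_{|t'-t|\le1}|g_\psi(n;t')|. \]
For each $t$, the function $\phi_n$ is at least $\phi_n(t)$ on some subinterval of
$[t-2,t+2]$ of length $2$. Hence, for every $k\ge1$,
\begin{equation}\label{eq:flat}
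\phi_n(t)\le\int_{t-2}^{t+2}\phi_n,\qquad M_\psi(n)\le\|\phi_n\|_k,
\end{equation}
where $\|\cdot\|_k$ is the norm of $L^k(\R)$. For small $\delta>0$ put
\[ c_n=\frac{\mu^2(n)\varrho_i(n)}{n^{1+\delta}},\qquad
 A_k(\delta)=\sum_nc_ny^{\omega(n)}\|\phi_n\|_k. \]
It suffices to show that $A_k(\delta)\ll\delta^{-\alpha-\eps}$ for some $k=k(\eps)$, since
we may then take $\delta=1/\ell$.

\emph{Step 1: $A_1(\delta)\ll\delta^{-1-\alpha}$.}
For $\psi=1$ this follows from $\|\phi_n\|_1\ll\tau(n)$. Let $\psi=\chi$. As $\phi_n$ is
supported in $[-2,2+\log n]$, Cauchy--Schwarz gives
\[ A_1(\delta)^2\le\sum_nc_ny^{2\omega(n)}(4+\log n)\cdot\sum_nc_n\|\phi_n\|_2^2. \]
The first sum is $O(\delta^{-1-y^2})$, because $4+\log n\ll n^{\delta/2}/\delta$. Writing
$g=g_\chi(n;\cdot)$, we have $\phi_n(t)^2\ll\int_{t-1}^{t+1}(g^2+g'^2)$. For good
squarefree $n$, Plancherel's formula therefore gives
\[ \|\phi_n\|_2^2\ll\int_\R(1+\theta^2)|\hat w(\theta)|^2
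 \prod_{p\mid n}\bigl(2+2\chi(p)\cos(\theta\log p)\bigr)\,d\theta. \]
Summing the last product against $c_n$ yields an Euler product, which is
$O(\delta^{-2}(1+\theta^2))$ by \eqref{eq:L}. Since $\hat w$ decays rapidly, the second sum
is $O(\delta^{-2})$. This proves the claim.

\emph{Step 2: adjoining a prime.}
Let $k\ge2$ be an integer. Give each prime the weight
$\nu(p)=\varrho_i(p)p^{-1-\delta}\log p$. By \eqref{eq:mertens} the total weight is
$\Sigma=1/\delta+O(1)$, and the primes with $\log p$ in any unit interval have weight
$O(1)$. So \eqref{eq:flat} gives
\[ \sum_p\nu(p)\phi_n(t\pm\log p)\ll\|\phi_n\|_1. \]
For $p\nmid n$ we have $\phi_{np}(t)\le\phi_n(t)+\phi_n(t-\log p)$. Using
$(a+b)^k\le a^k+b^k+2^k(a^{k-1}b+ab^{k-1})$, we deduce that
\[ \frac1\Sigma\sum_{p\nmid n}\nu(p)\|\phi_{np}\|_k^k
 \le2\|\phi_n\|_k^k+\beta\int_\R\phi_n^{k-1},\qquad\text{where }\ 0\le\beta\ll_k\delta\|\phi_n\|_1. \]
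Now $\beta a^{k-1}\le a^k+\beta^{k-1}a$ for all $a\ge0$, as one sees by comparing $a$ with
$\beta$. So the right side is at most $3\|\phi_n\|_k^k+\beta^{k-1}\|\phi_n\|_1$. By
H\"older's inequality,
\begin{equation}\label{eq:step}
\frac1\Sigma\sum_{p\nmid n}\nu(p)\|\phi_{np}\|_k
 \le3^{1/k}\|\phi_n\|_k+O_k\bigl(\delta^{1-1/k}\|\phi_n\|_1\bigr).
\end{equation}

\emph{Step 3: the differential inequality.}
Choose $k$ so that $3^{1/k}y<\alpha+\eps$ and $1/k<\eps$. For squarefree $n$ we have
$\log n=\sum_{p\mid n}\log p$. Hence, by \eqref{eq:step} and Step 1,
\[ -A_k'(\delta)=y\sum_nc_ny^{\omega(n)}\sum_{p\nmid n}\nu(p)\|\phi_{np}\|_k
 \le\frac{\alpha+\eps}\delta A_k(\delta)+O(\delta^{-1-\alpha-1/k}) \]
for $\delta\le\delta_0(\eps)$. In other words,
$-(\delta^{\alpha+\eps}A_k(\delta))'\le O(\delta^{-1+\eps-1/k})$. The right side is
integrable on $(0,\delta_0]$, so $\delta^{\alpha+\eps}A_k(\delta)$ is bounded.
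\end{proof}

Combining the first claim with Lemma \ref{lem:sieve}(a), at each scale $Y\le X$, gives the
following.

\begin{corollary}\label{cor:H}
We have $\cH\ll\ell^\eps$.
\end{corollary}

\subsection{Removing the large moduli}
From now on we put
\[ D_i=X^{e_i/2}\ell^{-1/25},\qquad V(t)=\int_{-\infty}^tw,\qquad
 T_i(n)=2\sum_{d\mid n}\lambda(d)V\bigl(\log(D_i/d)\bigr). \]
Only divisors $d\le3D_i$ contribute to $T_i(n)$.

\begin{prop}\label{prop:large}
Let $\sum'$ denote a sum over the regular $\bx\in\cP(X)$ with
$\chi(n_1)=\dots=\chi(n_r)=1$. Then
\[ {\sum}'\ \Bigl|\prod_{i=1}^r\eta(n_i)-\prod_{i=1}^rT_i(n_i)\Bigr|\ll X^2\ell^{s-1/50}. \]
\end{prop}

\begin{proof}
Write $n=n_i$. Since $\lambda=h\star\chi$,
\[ \eta(n)=\sum_{k\mid n}h(k)\int_\R g_\chi(n/k;t)\,dt,\qquad
 T_i(n)=2\sum_{k\mid n}h(k)\int_{-\infty}^{\log(D_i/k)}g_\chi(n/k;t)\,dt. \]
If $h(k)\ne0$, then $k$ is a product of split primes, so $\chi(n/k)=1$. Passing to
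complementary divisors shows that $g_\chi(n/k;t)$ is invariant under
$t\mapsto\log(n/k)-t$. Therefore
\begin{equation}\label{eq:hyperbola}
\eta(n)-T_i(n)=\sum_{k\mid n}h(k)\int_{\log(D_i/k)}^{\log(n/D_i)}g_\chi(n/k;t)\,dt,
\end{equation}
where the endpoints may come in either order.

As $|h(k)|\le\tau(k)/k$, the terms with $k>Z$ total $O(\tau(n)^3/Z)$. By Lemma
\ref{lem:crude}, their effect is negligible. Let $E_i$ be the sum of the terms with
$k\le Z$. For these, the interval of integration has length $O(\log Z)$, by
\eqref{eq:regular}. Hence
\begin{equation}\label{eq:E}
E_i\ll\ell^\eps M_\chi^*(n_i),\qquad\text{where }M_\psi^*=|h|\star M_\psi.
\end{equation}
The functions $M^*_\psi$ are tame. They satisfy the bounds of Proposition
\ref{prop:hooley}, because $\sum_k|h(k)|y^{\omega(k)}\varrho_i(k)/k$ converges.

Put $G=\eta^++M_1^*$, so that $\av{G}_j\ll\ell^{s_j+\eps}$ by \eqref{eq:eta}. Both
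$\eta(n_j)$ and $E_j$ are $O(\ell^\eps G(n_j))$. On expanding $\prod_j(\eta(n_j)-E_j)$, we
see that it suffices to prove, for each $i$, that
\begin{equation}\label{eq:goal}
{\sum}'\ |E_i|\prod_{j\ne i}G(n_j)\ll X^2\ell^{s-1/45}.
\end{equation}
If $s_i=1$, then \eqref{eq:E}, the inequality $M_\chi^*\le M_1^*$ and Lemma
\ref{lem:sieve}(a) give the bound $X^2\ell^{s-1+\eps}$. So assume that $s_i=0$. Put
$\omega^*(n)=\sum_p\min(2,\ord_pn)$. We split the sum by the size of $\omega^*(n_i)$, a
device that goes back to Erd\H os and Hooley.

\emph{Many prime factors: $\omega^*(n_i)>\frac43\log\ell$.}
Take $y=\sqrt{4/3}$. Then $1\le y^{\omega^*(n_i)}\ell^{-\frac23\log\frac43}$. The function
$y^{\omega^*}M_\chi^*$ is tame, and $\av{y^{\omega^*}M^*_\chi}_i\ll\ell^{1/6+\eps}$. By
\eqref{eq:E} and Lemma \ref{lem:sieve}(a), these $\bx$ contribute
\[ \ll X^2\ell^{s+\frac16-\frac23\log\frac43+\eps}\ll X^2\ell^{s-1/40}, \]
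because $\frac23\log\frac43-\frac16=0.0251\ldots$.

\emph{Few prime factors: $\omega^*(n_i)\le\frac43\log\ell$.}
Each factorization $n_i/k=dd'$ contributes at most $1$ in absolute value to the integral in
\eqref{eq:hyperbola}. It contributes only if $\log d$ lies within $1$ of the interval of
integration, and then so does $\log d'$ by symmetry. Moreover
$\omega(d)+\omega(d')\le\omega^*(n_i)$. So, for a suitable constant $c$, one of $d,d'$ lies in
\[ \cD=\bigl\{d\text{ good}:\ X^{e_i/2}Z^{-3}\le d\le cX^{e_i/2}\ell^{1/25},\
 \omega(d)\le\tfrac23\log\ell\bigr\}. \]
Since $\sum_{k\mid n_i}|h(k)|\le\prod_{p\mid n_i}(1+2/p)\ll\ell^\eps$, it follows that
$E_i\ll\ell^\eps\,\#\{d\in\cD:d\mid n_i\}$. Applying \eqref{eq:mean} on $O(\log Z)$ dyadic
ranges, we get
\[ \sum_{d\in\cD}\frac{\varrho_i(d)}d
 \le\ell^{\frac23\log\frac32}\sum_{d\in\cD}\frac{\varrho_i(d)(2/3)^{\omega(d)}}d
 \ll\ell^{\frac23\log\frac32-\frac13+\eps}\ll\ell^{-1/16}, \]
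because $\frac13-\frac23\log\frac32=0.0630\ldots$. By Lemma \ref{lem:sieve}(b), these $\bx$
contribute $O(X^2\ell^{s+1/25-1/16+\eps})$. As $\frac1{16}-\frac1{25}>\frac1{45}$, this
proves \eqref{eq:goal}.
\end{proof}

\section{The asymptotics}\label{sec:asymptotics}

\subsection{The singular series}
Summing $\prod T_i(n_i)$ by means of Proposition \ref{prop:level} produces the factor
\[ \fS=2^r\sum_{\bd}\varpi(\bd)\prod_{i=1}^r\lambda(d_i)V\bigl(\log(D_i/d_i)\bigr). \]

\begin{lemma}\label{lem:series}
There is a constant $\fS_0>0$ such that $\fS=\fS_0\ell^s+O(\ell^{s-1+\eps})$.
\end{lemma}

\begin{proof}
Define $b(\bk)$ by
\[ \sum_\bd\varpi(\bd)\prod_i\frac{\lambda(d_i)}{d_i^{z_i}}
 =\prod_iL_i(1+z_i)\sum_\bk\frac{b(\bk)}{k_1^{z_1}\cdots k_r^{z_r}}, \]
and write $k=k_1\cdots k_r$. Only good primes occur in these Euler products. On the left,
the factor at $p$ is
\begin{equation}\label{eq:euler}
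1+\sum_i\frac{\varrho_i(p)}{p+1}\sum_{m\ge1}\lambda(p^m)p^{1-m-mz_i}.
\end{equation}
Its coefficient of $p^{-z_i}$ is $\chi(p)\varrho_i(p)/p+O(p^{-2})=a_i(p)/p+O(p^{-2})$.
Hence $b(\bk)\ll p^{-2}$ when $k=p$. Also $b(\bk)\ll m^{O(1)}p^{-m}$ when $k=p^m$. It
follows that $\sum|b(\bk)|k^{1/4}$ converges. At $z_1=\dots=z_r=0$ the inner sum in
\eqref{eq:euler} is at least $-1$, so \eqref{eq:euler} is at least $1-4/(p+1)>0$. Thus
$\sum b(\bk)$ is an absolutely convergent product of positive factors, and is positive.

We have
\[ \fS=2^r\sum_\bk b(\bk)\prod_i\sum_m\frac{a_i(m)}mV\Bigl(\log\frac{D_i}{k_im}\Bigr). \]
Each inner sum is $O(\ell)$, so the terms with $k>X^{1/4}$ contribute $O(\ell^4X^{-1/16})$.
For the other terms, $D_i/k_i\ge X^{1/5}$. By \eqref{eq:weber} and partial summation, the
inner sum is then $\frac12e_i\kappa_i\ell+O(\log(k\ell))$ if $s_i=1$, and
$\kappa_i+O(X^{-1/20})$ if $s_i=0$. The lemma follows with
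$\fS_0=2^r\prod_i\kappa_i(e_i/2)^{s_i}\sum_\bk b(\bk)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}
Let $S$ consist of $\infty$ and the primes dividing $q$. Give
\[ \Omega=[-1,1]^2\times\prod_{p\mid q}(\Z_p^2\setminus p\Z_p^2) \]
the product of the standard measures. For a point $(\bx_p)_{p\in S}$ of $\Omega$ with every
$F(\bx_p)\ne0$, put
\[ \epsilon_i=\prod_{p\in S}\bigl(-\Delta,F_i(\bx_p)\bigr)_p\qquad(1\le i\le r). \]
If $\epsilon_1=\dots=\epsilon_r=1$, define
\[ W=\sigma_\infty\bigl(F(\bx_\infty)/\|\bx_\infty\|^4\bigr)\prod_{p\mid q}\sigma_p(F(\bx_p)). \]
At all other points of $\Omega$, define $W=0$.

We regard $\bx\in\cP(X)$ as the point $(\bx/X,\bx,\dots,\bx)$ of $\Omega$. Hilbert
reciprocity then gives $\epsilon_i=\chi(n_i)$. If $\chi(n_i)=-1$, some inert prime divides
$n_i$ to an odd power, and $\eta(n_i)=0$. So Lemma \ref{lem:local}(a) gives
\[ \sigma(\bx)=W(\bx)\prod_{i=1}^r\eta(n_i). \]
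The regular $\bx$ are those in the set $\Omega_Z\subset\Omega$ where $|F(\bx_\infty)|\ge1/Z$
and $n_0:=\prod_{p\mid q}|F(\bx_p)|_p^{-1}\le Z$. On $\Omega_Z$, each factor of $W$ is
$O(\log Z)$. By Proposition \ref{prop:large},
\begin{equation}\label{eq:truncated}
\sum_{\bx\in\cP(X)}\sigma(\bx)=\sum_{\bx\text{ regular}}W(\bx)\prod_{i=1}^rT_i(n_i)
 +O(X^2\ell^{s-1/50+\eps}).
\end{equation}

We next express $W$ in terms of cells and simple sets. Fix one of the $O(\ell^\eps)$ possible
values of $n_0$. A point $(\bx_p)_{p\mid q}$ with this value lies in the closure of exactly
one of the $\varrho(n_0)\ll1$ lattices $\Gamma=\Z\bz+n_0\Z^2$ attached to the zeros of $F$
modulo $n_0$. It therefore lies in the closure of one of the $q^2$ cosets of $q\Gamma$ in
$\Gamma$. Any other point of that closure has components
\[ \bx_p'=(1+qa)\bx_p+qn_0\by\qquad(a\in\Z_p,\ \by\in\Z_p^2). \]
Since $F_i(\bx_p)$ divides $n_0$ in $\Z_p$, the ratio $F_i(\bx_p')/F_i(\bx_p)$ lies in
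$1+q\Z_p$. It is thus the square of a unit. So the coset is a cell, and on its closure $n_0$,
the symbols $(-\Delta,F_i)_p$ and the densities $\sigma_p(F)$ for $p\mid q$ are all constant.

Fix also the signs of the $F_i(\bx_\infty)$. Then $W$ is a constant multiple of
$\sigma_\infty(F(\bx_\infty)/\|\bx_\infty\|^4)$. Write this factor as
$\int_0^{O(\log Z)}\mathbf 1_{\sigma_\infty>y}\,dy$. By the monotonicity in Lemma
\ref{lem:local}(b), for each $y$ the conditions on $\bx_\infty$ define a simple set.

We have now written $W\mathbf 1_{\Omega_Z}$ as an integral, of total mass $O(\ell^\eps)$, of
indicator functions to which Proposition \ref{prop:level} applies. Expand $\prod T_i(n_i)$ and
use that proposition with the ranges $3D_i$, whose product is $O(X^2\ell^{-1/25})$. By
Corollary \ref{cor:H}, the sum on the right of \eqref{eq:truncated} equals
\[ c_qX^2\fS\int_{\Omega_Z}W+O(X^2\ell^{-1/75+\eps}). \]

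At each place of $S$, the set where $|F(\bx_p)|_p<a$ has measure $O(a^{1/4})$. So $W$ is
square-integrable, by Lemma \ref{lem:local}. As in the proof of Lemma \ref{lem:crude}, the
measure of $\Omega\setminus\Omega_Z$ is $O(Z^{-1/4})$. Extending the integral to $\Omega$
therefore costs a negligible amount. With Lemma \ref{lem:series}, this proves Proposition
\ref{prop:main}, with
\begin{equation}\label{eq:C}
C=c_q\,\fS_0\int_\Omega W.
\end{equation}
\qed

\section{Analysis of the leading constant}\label{sec:constant}

We finish by proving Proposition \ref{prop:constant}. Hilbert symbols are locally constant,
and $\sigma_p$ is positive on local norms. In view of \eqref{eq:C}, it suffices to find one
point of $\Omega$ at which every $F(\bx_p)$ is a non-zero local norm and every $\epsilon_i$
equals $1$.

For $I\subset\{1,\dots,r\}$ put $F_I=\prod_{i\in I}F_i$. The following lemma is well known.

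\begin{lemma}
If $F_I$ has even degree, then the quaternion algebra $\mathcal A_I=(-\Delta,F_I(z,1))$ lies in
$\Br X_{\Delta,f}$.
\end{lemma}

\begin{proof}
By purity \cite[Chapter 3]{CS}, it suffices to check that the residue along each prime divisor
$E$ is trivial. Take $(u,v)=(z,1)$ or $(1,1/z)$, so that both entries are regular along $E$.
Since the degree is even, $\mathcal A_I=(-\Delta,F_I(u,v))$. Its residue is the class of
$(-\Delta)^{\ord_EF_I(u,v)}$ modulo squares in $\Q(E)$. Suppose that the exponent is odd. The
$F_j(u,v)$ with $j\notin I$ are then units along $E$, so $F(u,v)$ has odd order. But $F(u,v)$
has the form $a^2+\Delta b^2$ in the function field. This forces $-\Delta$ to be a square in
$\Q(E)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constant}]
Let $(P_p)_{p\le\infty}$ be an adelic point orthogonal to all the $\mathcal A_I$. Their local
invariants are locally constant, and the $\Q_p$-points of a dense Zariski open subset are dense
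in $X_{\Delta,f}(\Q_p)$. So we may assume that each $P_p$ is a point $(x_p,y_p,z_p)$ of the
affine surface with $f(z_p)\ne0$. Let $\bx_p$ be a non-zero multiple of $(z_p,1)$ that is
primitive in $\Z_p^2$ if $p<\infty$, and lies in $(-1,1)^2$ if $p=\infty$. Then $F(\bx_p)$ is a
non-zero local norm for every $p$.

If $p$ is good, then units are norms and at most one $F_i(\bx_p)$ is not a unit. So every
$F_i(\bx_p)$ is a norm. Orthogonality to $\mathcal A_I$ therefore says that the point
$(\bx_p)_{p\in S}$ of $\Omega$ satisfies
\[ \prod_{i\in I}\epsilon_i=1\qquad\text{whenever $\deg F_I$ is even.} \]
Thus $\epsilon_i=1$ when $e_i$ is even, and the $\epsilon_i$ with $e_i$ odd are all equal. If
there are none of the latter, or if they equal $1$, we are done.

Otherwise choose a prime $p$ that ramifies in $K$. It divides $q$, and there is
$a\in\Z_p^\times$ with $(-\Delta,a)_p=-1$. Replace $\bx_p$ by $a\bx_p$. This multiplies
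$F(\bx_p)$ by $a^4$ and each $\epsilon_i$ by $(-1)^{e_i}$, so it gives the required point.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\end{document}
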